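\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Quantized Two-Terminal Resistance at Voltages Far Above the Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the resistance of an integer quantum Hall device can remain
$h/je^2$ at voltages far above the energy gap, in the exact scattering state
set up by two equilibrium reservoirs. The errors and the shot noise are
exponentially small in the inverse electric field. The device may be
disordered and have any band structure, provided that its edges are chiral
and its contacts absorb along one sufficiently wide lane. With contacts at
the ends only, the voltage is limited by the bandwidth rather than by the
gap. With energy-selective contacts it can be arbitrarily large, even for
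Landau bands.
\end{abstract}
\maketitle

In this Letter we derive the integer quantum Hall effect (IQHE) at large
voltages from scattering theory. We attach a finite device to a source and a
drain, each in equilibrium, and bound the exact steady-state current without
expanding in the voltage. The reason for quantization is geometric. Let the
potential fall slowly through many times the energy gap. An electron at any
energy in the bias window then meets a corridor, running from one edge to the
other, in which its energy lies in the local gap. However many subbands are
open on either side, only the $j$ edge channels cross this corridor. The
difficulty is that an electron which has crossed along one edge may find its
way back along the other. We prove that one absorbing lane between the edges
prevents this, and that the resistance is then $h/je^2$ up to exponentially
small errors.

The question goes back to Heinonen and Johnson \cite{HJ,JH}. Precision
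measurements use voltages of ten or a hundred times the Landau level spacing,
whereas the Landauer-B\"uttiker (LB) explanation of the IQHE
\cite{Buttiker} presupposes a voltage below that spacing. These authors
therefore gave up the reservoirs, and postulated occupancies which maximize
the entropy at fixed current. With a voltage defined through the free energy,
they obtained exact quantization for an ideal wire with parabolic subbands.
Other dispersions were examined numerically. In a separate line of work, all
power-law corrections to the Kubo formula have been shown to vanish in gapped
systems \cite{KleinSeiler,BDFL}, even when the total voltage exceeds the gap
\cite{MarcelliMonaco,Wesle}. Those theorems concern closed or infinite
systems without contacts, at zero temperature, in states which are only
approximately stationary. In the present work the state is stationary, the
temperature may be positive, and the voltage is the difference between the
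chemical potentials of two reservoirs.

Our device is the rectangle $\Lambda$ of lattice sites $z=(x,y)$ with
$0\le x\le L$ and $0\le y\le W$. It has $m$ orbitals per site and $N$ orbitals
in all. We set $e=\hbar=1$, measure distances in the maximum norm, and write
$1_U$ for the projection on a set of sites $U$. The electrons are independent,
with Hamiltonian $H=H_0+\phi$. Here $H_0$ is the restriction to $\Lambda$ of a
bounded Hamiltonian $H_B$ on the plane, which couples sites at distance at
most one and need not be periodic. Boundary terms of the same kind may be
added in the rows $y<d$ and $y>W-d$. The corresponding operators on the half
planes $y\le W$ and $y\ge0$, each with its own boundary term, are called $H^+$
and $H^-$. The potential $\phi(x,y)$ equals $V$ at $x=0$ and $0$ at $x=L$,
does not increase with $x$, and changes by at most $F$ between neighboring
sites. This covers a uniform longitudinal field. It also covers a long Hall
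bar in which the field is transverse except near the ends.

The source and the drain have chemical potentials $\mu_s=V$ and $\mu_d=0$ and
inverse temperature $\beta$. Each is a bundle of semi-infinite wires attached
to individual sites, and so contributes a bounded self-energy $\Sigma_s(E)$ or
$\Sigma_d(E)$ which is diagonal in the sites. We put
$\Gamma_{s,d}=i(\Sigma_{s,d}-\Sigma_{s,d}^\dagger)\ge0$,
$\Sigma=\Sigma_s+\Sigma_d$, $\Gamma=\Gamma_s+\Gamma_d$, and
\begin{equation}
D=E-H-\Sigma,\qquad G=D^{-1}.
\end{equation}

We make two assumptions about the material.

(i) $H_B$ has no spectrum in $[-\Delta,\Delta]$, and its Fermi projection has
Chern number $j>0$.

(ii) The edges are chiral: with $v^\pm=i[H^\pm,x]$, there are constants
$v_0,B>0$ such that
\begin{equation}
\pm v^\pm+B\,(H^\pm)^2\ge v_0 .
\label{chiral}
\end{equation}
This says that near the center of the gap all states on the upper edge move to
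the right, and all states on the lower edge to the left. Both assumptions
survive any disorder of sufficiently small amplitude \cite{chiralnote}.

Below we fix a small energy $\delta\le\min(1,\Delta/14)$ which depends only on
the material. We take $V\ge2\delta$, and call $-\delta\le E\le V+\delta$ the
bias window. The {\em lane} is a band of rows $|y-y_0|\le w$ lying at least
$w$ rows from each edge. We make two assumptions about the contacts, for $E$
in the bias window.

(iii) The source is attached at $x=0$ and the drain at $x=L$, with any amount
of reflection. Further wires may be attached to the interior sites of the
lane, provided that at those sites $\|\Sigma\|\le\delta$, $\Gamma_s=0$ unless
$\phi>E+4\delta$, and $\Gamma_d=0$ unless $\phi<E-4\delta$.

(iv) The lane holds no long-lived state: for some $K\ge1$, every vector $\chi$
supported in the lane obeys $\|D\chi\|\ge\|\chi\|/K$.

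We verify (iv) in the two examples at the end. Throughout, $C$ and $c$ denote
positive constants which depend only on $m,d,j,\Delta,v_0,B$ and on the bounds
for $H_B$, the boundary terms and $\Sigma$. They do not depend on
$V,F,L,W,w,K,\beta$ or on the arrangement of the disorder.

The steady-state current is exactly \cite{Landauer}
\begin{equation}
I=\frac1{2\pi}\int dE\,\cT(E)\,[f(E-V)-f(E)],\qquad
\cT=\tr t^\dagger t=\sum_nT_n ,
\label{LB}
\end{equation}
where $f$ is the Fermi function, $t=\Gamma_d^{1/2}G\Gamma_s^{1/2}$, and the
$T_n\in[0,1]$ are the eigenvalues of $t^\dagger t$. In a translation-invariant
wire $\cT$ counts the open subbands. It then exceeds $j$ as soon as $\mu_s$
enters the next subband, which is the objection raised in Ref.~\cite{HJ}. For
the devices just described we shall prove instead that
\begin{equation}
\int_{-\delta}^{V+\delta}dE\,\Bigl[\,|\cT(E)-j|+\sum_nT_n(1-T_n)\Bigr]
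\le CN^Ce^{-c\lambda},\qquad
\lambda=\min\Bigl(\frac1F,\frac wK\Bigr),
\label{main}
\end{equation}
whenever $\lambda\ge C$. The bound is small once $\lambda\gg\ln N$, however
large $V/\Delta$ may be.

We begin by locating the corridor. Since $V\le FL\le N$, the bias window can be
divided into at most $CN$ intervals of length at most $\delta$. It is enough to
treat one such interval $\cE$. Let $E_0$ be its center, and $E_1$ the point of
$[\delta,V-\delta]$ nearest to $E_0$. Put
$\ell=\lfloor\delta\lambda/30\rfloor$, so that $30\ell F\le\delta$ and
$30\ell\le w$. For each row $y$ let $y^*$ be the nearest row in
$[20\ell,W-20\ell]$, and define the source side as
$S=\{(x,y):\phi(x,y^*)\ge E_1\}$. As a coordinate across its boundary we use
$s(z)=\dist(z,S)$ outside $S$ and $s(z)=1-\dist(z,\Lambda\setminus S)$ inside.
This changes by at most one between neighbors. The corridor is the set
$|s|\le8\ell$.

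We have $\phi\ge E_1-20\ell F$ on $S$ and $\phi<E_1+20\ell F$ off $S$. Hence
$\phi<E_1+\delta$ wherever $s\ge-8\ell$, and $\phi>E_1-\delta$ wherever
$s\le8\ell$. Also $|E-E_1|\le5\delta/2$ for $E\in\cE$. It follows that
$|E-\phi|\le4\delta$ in the corridor, and that the corridor misses the end
columns. By (iii), $\Gamma_s$ is supported in $s<-8\ell$ and $\Gamma_d$ in
$s>8\ell$. The corridor meets the edges at right angles: in the rows
$y\ge W-10\ell$ it is a box $|x-x_+|\le8\ell$ in which $s=x-x_+$, and
similarly in the rows $y\le10\ell$. Finally, if $\chi$ is supported in the
corridor and in the rows $d<y<W-d$, then $H_0\chi=H_B\chi$, and (i) gives
\begin{equation}
\|D\chi\|\ge(\Delta-5\delta)\|\chi\|\ge\tfrac12\Delta\|\chi\| .
\label{gap}
\end{equation}

Narrow resonances can make $G$ very large, so we set aside a few energies.
Each matrix element of $G$ is the boundary value of the Cauchy transform of a
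measure of total variation at most one. Such a function exceeds $u$ in modulus
only on a set of measure at most $C/u$ \cite{Loomis}. Therefore $\|G\|\le M$
outside a set of energies of measure $CN^3/M$, where $M\ge1$ will be chosen at
the end. Fix one of the remaining energies in $\cE$. We call a quantity $X$
{\em negligible}, and write $X\approx0$, if $|X|\le C(NM)^Ce^{-c\lambda}$.
Factors of $K$ and $\ell$ are harmless, since both are less than $N$.

Two elementary tools are needed. The first is the continuity equation: for
any set of sites $\Omega$,
\begin{equation}
-i\,(1_\Omega D-D^\dagger1_\Omega)
=i[H,1_{\Lambda\setminus\Omega}]+1_\Omega\Gamma .
\label{cont}
\end{equation}
The first term on the right is the current out of $\Omega$, and the second is
the absorption inside it. The other tool is a decay estimate of
Combes-Thomas type \cite{CT}. Suppose that $\|D\chi\|\ge\kappa\|\chi\|$ for all
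$\chi$ supported in $U$, with $0<\kappa\le C$. Let $U_n$ consist of the sites
at distance at least $n$ from $\Lambda\setminus U$. Then for every $\psi$
\begin{equation}
\|1_{U_n}\psi\|\le2e^{-c\kappa n}\|\psi\|+(2/\kappa)\|1_UD\psi\| .
\label{decay}
\end{equation}
To see this, put $\omega=e^{a\rho}-1$ with
$\rho(z)=\min[n,\dist(z,\Lambda\setminus U)]$. For neighboring sites
$|\omega(z)-\omega(z')|\le(e^a-1)[\omega(z')+1]$, and so
$\|[D,\omega]\psi\|\le Ca(\|\omega\psi\|+\|\psi\|)$ for $a\le1$. We choose
$a=c\kappa$ with $Ca\le\kappa/2$. Since $\omega\psi$ is supported in $U$,
$\kappa\|\omega\psi\|\le\|\omega D\psi\|+\|[D,\omega]\psi\|$, which gives
$\|\omega\psi\|\le\|\psi\|+(2/\kappa)\|\omega D\psi\|$. Dividing by
$e^{an}-1$ yields Eq.~(\ref{decay}) when $e^{an}\ge2$. Otherwise that
inequality is trivial.

The central step is to show that nothing travels backward along an edge in the
corridor. Let $|s_1|\le5\ell$, and let $b$ be a unit vector. We claim that
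\begin{align}
b\text{ supported in }s\ge s_1+3\ell\ &\Longrightarrow\
Gb\approx0\text{ on }\{|s-s_1|\le1,\ y\ge\ell\},\label{up}\\
b\text{ supported in }s\le s_1-3\ell\ &\Longrightarrow\
Gb\approx0\text{ on }\{|s-s_1|\le1,\ y\le W-\ell\}.\label{down}
\end{align}
We prove Eq.~(\ref{up}) in four steps. Equation (\ref{down}) follows in the
same way, with the two edges and the two directions exchanged. Put $\psi=Gb$,
so that $\|\psi\|\le M$ and $D\psi=0$ for $s<s_1+3\ell$.

First, $\psi$ is negligible in the interior of the corridor. Equations
(\ref{gap}) and (\ref{decay}), with $U=\{|s-s_1|<3\ell,\ d<y<W-d\}$, give
\begin{equation}
\psi\approx0\quad\text{on }\{|s-s_1|\le2\ell,\ \ell\le y\le W-\ell\}.
\label{interior}
\end{equation}

Second, $\psi$ does not cross the lane on the source side. Put
$\psi'=1_{s\le s_1}\psi$. Then $D\psi'=[D,1_{s\le s_1}]\psi$, which is
negligible in the lane by Eq.~(\ref{interior}). Equation (\ref{decay}), with
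$U$ the lane and $\kappa=1/K$, shows that $\psi'\approx0$ in the rows $y_0$ and
$y_0+1$. Together with Eq.~(\ref{interior}), this gives $\psi\approx0$ in
those two rows for all $s\le s_1+2\ell$.

Third, the forward current along the upper edge is at most negligible. Put
$\psi''=1_{y>y_0}\psi$. By the second step, $D\psi''\approx0$ for
$s<s_1+2\ell$. Let $J_\sigma=i[H,1_{s>\sigma}]$, and take the expectation of
Eq.~(\ref{cont}) in $\psi''$, with $\Omega=\{s\le\sigma\}$ and
$|\sigma-s_1|\le\ell$. The left side is negligible and the absorption is
nonnegative. Hence $\langle\psi'',J_\sigma\psi''\rangle$ is bounded above by a
negligible quantity. By Eq.~(\ref{interior}) the same holds with $\psi''$
replaced by $\psi^+=1_{y\ge W-2\ell}\psi$, and $D\psi^+\approx0$ for
$|s-s_1|\le\ell$.

Fourth, on a chiral edge this upper bound on the current bounds the amplitude.
Put $\chi=\omega(s)\psi^+$, now with
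$\omega(s)=\max(e^{-a|s-s_1|}-e^{-a\ell},0)$. In the rows concerned
$s=x-x_+$, so that
\begin{equation}
\langle\chi,v^+\chi\rangle
=\sum_\sigma\omega(\sigma)\,\omega(\sigma+1)\,
\langle\psi^+,J_\sigma\psi^+\rangle .
\end{equation}
This too is bounded above by a negligible quantity. Further,
\begin{equation}
H^+\chi=(E-\phi)\chi-\omega D\psi^+-[D,\omega]\psi^+ ,
\end{equation}
and $\|[D,\omega]\psi^+\|\le Ca(\|\chi\|+e^{-a\ell}M)$. Thus, for a fixed
$a>0$, $\|H^+\chi\|\le(4\delta+Ca)\|\chi\|$ up to a negligible term. We now fix
$\delta$ and $a=a_0$ so small that
\begin{equation}
B(6\delta+Ca_0)^2\le v_0/4,\qquad Ca_0\le v_0/4,
\label{choice}
\end{equation}
where $C$ depends only on the size of the hopping. Then Eq.~(\ref{chiral})
gives $v_0\|\chi\|^2\le\frac12v_0\|\chi\|^2$ up to a negligible term, so
$\chi\approx0$. Since $\omega\ge c$ for $|s-s_1|\le1$, this and
Eq.~(\ref{interior}) prove Eq.~(\ref{up}).

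We can now reduce the transmission to a property of the upper edge. The
columns of $\Psi_s=G\Gamma_s^{1/2}$ and $\Psi_d=G\Gamma_d^{1/2}$ are the
scattering states sent in by the source and by the drain. From
$i(G-G^\dagger)=G\Gamma G^\dagger$ we obtain
\begin{equation}
\Psi_s\Psi_s^\dagger+\Psi_d\Psi_d^\dagger=i(G-G^\dagger),\qquad
rr^\dagger+tt^\dagger=1,
\label{unitary}
\end{equation}
where $r=1-i\Gamma_d^{1/2}G\Gamma_d^{1/2}$. Equation (\ref{cont}) with
$\Omega=\{s>0\}$, placed between these states, gives
\begin{equation}
\Psi_s^\dagger J_0\Psi_s=t^\dagger t,\qquad
\Psi_s^\dagger J_0\Psi_d=i\,t^\dagger r .
\label{amplitudes}
\end{equation}
The operator $J_0$ involves only the sites with $s=0,1$. On these,
$\Psi_d\approx0$ for $y\ge\ell$ by Eq.~(\ref{up}), and $\Psi_s\approx0$ for
$y\le W-\ell$ by Eq.~(\ref{down}). Hence $t^\dagger r\approx0$, and
\begin{equation}
\sum_nT_n(1-T_n)=\tr(t^\dagger rr^\dagger t)\approx0 .
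\label{noise}
\end{equation}
Let $Y=\{s=0,1;\ y\ge W-\ell\}$ be the top of the cut, and put
$J_Y=1_YJ_01_Y$. The same two facts give
\begin{equation}
\cT\approx\tr(J_Y\Psi_s\Psi_s^\dagger)\approx\tr[J_Y\,i(G-G^\dagger)] .
\label{Tlocal}
\end{equation}

To evaluate this we compare the device with an infinite edge. Let
$\hat\phi=\phi$ in the box $|x-x_+|\le8\ell$, $y\ge W-10\ell$, and
$\hat\phi=E_0$ elsewhere. Put $\hat H=H^++\hat\phi$ and
$\hat G=(E+i\eta-\hat H)^{-1}$, with $0<\eta\le\delta$. For $0<a\le a_0$
consider
\begin{equation}
\hat D_a=E+i\eta-e^{-ax}\hat He^{ax}=E+i\eta-\hat H+iav^++O(a^2).
\end{equation}
Suppose that $\|\chi\|=1$ and $\|\hat D_a\chi\|=p\le\delta$. Then
$\|H^+\chi\|\le6\delta+Ca$, while the imaginary part of
$\langle\chi,\hat D_a\chi\rangle$ gives
$a\langle\chi,v^+\chi\rangle\le p+Ca^2$. Equations (\ref{chiral}) and
(\ref{choice}) now imply $p\ge av_0/2$. So $\hat D_a$ is bounded below by
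$ca$. It is invertible near $a=0$, and therefore remains so up to $a_0$. For
imaginary $a$ its inverse is $e^{-ax}\hat Ge^{ax}$, and analytic continuation
of the matrix elements gives
\begin{equation}
\|\hat G(z,z')\|\le(C/a)\,e^{a(x-x')},\qquad0<a\le a_0 .
\label{edge}
\end{equation}
This is uniform in $\eta$. The spectrum of $\hat H$ in $\cE$ is therefore
absolutely continuous, and from now on $\hat G$ denotes the limit $\eta\to0$,
which exists for almost every $E$.

Let $Q$ be the box $|s|\le4\ell$, $y\ge W-2\ell$. On and next to $Q$ the two
systems coincide, so for $z,z'\in Y$
\begin{equation}
G(z,z')=\hat G(z,z')-\bigl(\hat G\,[H,1_Q]\,G\bigr)(z,z') .
\end{equation}
The commutator lives on three sides of $Q$. On the right side the factor
$\hat G$ is negligible, by Eq.~(\ref{edge}) with $a=a_0$. On the other two
sides it is at most $C\ell$, by Eq.~(\ref{edge}) with $a=1/\ell$, and there
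the factor $G$ is negligible. For the left side this is Eq.~(\ref{up}) with
$s_1=-4\ell$. For the bottom it follows from Eqs.~(\ref{gap}) and
(\ref{decay}), with $U$ the part of the corridor in $d<y<W-\ell$. Thus
Eq.~(\ref{Tlocal}) becomes
\begin{equation}
\cT(E)\approx\tau(E)\equiv\tr[J_Y\,i(\hat G-\hat G^\dagger)] .
\label{tau}
\end{equation}

The integer enters through the equality of bulk and edge conductance
\cite{KRS,ElbauGraf}. In the form given by Elbau and Graf, it applies to any
short-range Hamiltonian on a half plane which agrees with a gapped bulk
Hamiltonian away from the boundary, periodic or not \cite{orbitals}. For every
smooth $g$ supported in the bulk gap, it states that
\begin{equation}
\tr[\hat J\,g(\hat H)]=\frac j{2\pi}\int dE\,g(E),\qquad
\hat J=i[\hat H,1_{x>x_+}] .
\label{EG}
\end{equation}
Here the bulk Hamiltonian is $H_B+E_0$, whose gap contains $\cE$. For $g$
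supported in $\cE$, replacing $\hat J$ by $J_Y$ turns the left side into
$\int dE\,g\tau/2\pi$.

The bonds omitted in this replacement lie in the rows $y\le W-\ell$, where the
spectral projection $P$ of $\hat H$ on $\cE$ is small. Indeed, let $A>\Delta$
bound the norms of $\hat H-E_0$ and $H_B+\hat\phi-E_0$, and consider the
polynomial $q_n(E)=\{[A^2-(E-E_0)^2]/(A^2-\delta^2)\}^n$. It is at least one on
$\cE$. It lies between $0$ and $e^{-cn}$ on the spectrum of $H_B+\hat\phi$,
which is at least $\Delta-4\delta$ away from $E_0$. If $|z\rangle$ is an
orbital in row $y$ and $2n<W-y-d$, then
$q_n(\hat H)|z\rangle=q_n(H_B+\hat\phi)|z\rangle$. Hence
$\langle z|P|z\rangle\le\|q_n(\hat H)|z\rangle\|^2\le Ce^{-c(W-y)}$. For
$|g|\le1$ the omitted bonds therefore contribute at most $Ce^{-c\ell}$ to
Eq.~(\ref{EG}). Taking the supremum over such $g$, we find
\begin{equation}
\int_\cE dE\,|\tau(E)-j|\le Ce^{-c\ell}.
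\label{index}
\end{equation}

At the energies which were set aside, the integrand of Eq.~(\ref{main}) is at
most $2N+j$. By Eqs.~(\ref{noise}), (\ref{tau}) and (\ref{index}), its
integral over $\cE$ is then at most $C(NM)^Ce^{-c\lambda}+CN^4/M$. The choice
$M=e^{c'\lambda}$, with $c'$ small, proves Eq.~(\ref{main}). We insert this in
Eq.~(\ref{LB}). The difference of the Fermi functions lies between $0$ and $1$
and has integral $V$, of which at most $2\beta^{-1}e^{-\beta\delta}$ falls
outside the bias window. Therefore
\begin{equation}
\Bigl|\,I-\frac{jV}{2\pi}\Bigr|\le
CN^Ce^{-c\lambda}+CN\beta^{-1}e^{-\beta\delta}.
\label{result}
\end{equation}
In ordinary units, {\em the resistance is $h/je^2$ up to exponentially small
errors, with no requirement that $eV$ be smaller than the gap}. The shot noise
at zero temperature is proportional to $\int_0^VdE\sum_nT_n(1-T_n)$
\cite{shot}, and so is exponentially small as well.

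Parts of this picture have appeared before. Zhang {\it et al.} \cite{Zhang}
found numerically that edge states are perfectly transmitted through a $p$-$n$
junction in a clean quantum spin Hall ribbon. A transverse potential has been
seen numerically to widen the conductance plateau of a disordered Chern
insulator \cite{interface}. Bhat, Shankar and Dhar \cite{Bhat} showed for a
microscopic model that the linear conductance is insensitive to the details of
the contacts. Kundu {\it et al.} \cite{Kundu} obtained a quantized current at
large bias in a periodically driven system, and noted that absorption improves
exponentially with the width of the contact. The importance of injection at
the current contact was stressed by van Son, Kruithof and Klapwijk
\cite{vanSon}. What is new here is the bound (\ref{main}), which holds over a
bias window of any length, and the conditions on the contacts which lead to it.

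We now give two kinds of contact which satisfy (iv). In the first, wires are
attached only at $x=0$ and $x=L$, and $\Gamma\ge\gamma>0$ on the lane rows of
those two columns. The field is uniform, $\phi=V-Fx$ with $F=V/L$. We suppose
that on the lane $H_B$ acts as an operator $H_1$ which is translation
invariant along $x$. Outside the lane any disorder consistent with (i) and
(ii) is allowed. Let $H_1(k)$ be the restriction of $H_1$ to wavenumber $k$
along $x$, and suppose that for some $k_*$
\begin{equation}
\|H_1(k_*)\psi\|\ge\Delta_*\|\psi\|\ \text{ for all }\psi,\qquad
V+\delta<\Delta_* .
\label{kstar}
\end{equation}
The field sweeps $k$ through the Brillouin zone, but an electron in the bias
window cannot reach $k_*$. It must leave through a contact first.

To turn this into a bound, let $\chi$ be supported in the lane. Extend it by
zero to the plane, and put $\xi=(E-\phi-H_1)\chi$. In this example constants
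may also depend on $\gamma$ and on $\epsilon=\Delta_*-V-\delta$. The Fourier
transforms along $x$ obey
$\tilde\xi=[E-V-H_1(k)+iF\partial_k]\tilde\chi$. So
$\nu(k)=\|\tilde\chi(k)\|^2$ satisfies
$F\partial_k\nu=2\,{\rm Im}\langle\tilde\chi,\tilde\xi\rangle$. Since the mean
of $\nu$ is $\|\chi\|^2$,
\begin{equation}
\min_k\nu(k)\ge\|\chi\|^2-(4\pi/F)\|\chi\|\,\|\xi\| .
\label{flat}
\end{equation}
Choose a smooth bump $u(k)$ of height one, supported so near $k_*$ that
Eq.~(\ref{kstar}) holds there with $\Delta_*-\epsilon/2$ in place of
$\Delta_*$. Continue $\phi$ by constants beyond the ends. This does not change
$\xi$, and gives $|E-\phi|\le V+\delta$ and $\|[u,\phi]\|\le CF$. Then
\begin{equation}
\tfrac12\epsilon\|u\chi\|\le\|(E-\phi-H_1)u\chi\|\le\|\xi\|+CF\|\chi\| .
\end{equation}
Because $\|u\chi\|^2\ge c\min_k\nu$, this and Eq.~(\ref{flat}) give
$\|\chi\|\le C\|\xi\|/F$ for small $F$. Now let $\chi_e$ be the part of $\chi$
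on the end columns. We have $\|\xi\|\le\|D\chi\|+C\|\chi_e\|$, and
Eq.~(\ref{cont}) with $\Omega=\Lambda$ gives
$\gamma\|\chi_e\|^2\le2\|\chi\|\,\|D\chi\|$. Hence (iv) holds with $K=C/F^2$.
With $w$ and $W$ of order $F^{-3}$, the right side of Eq.~(\ref{main}) is at
most $Ce^{-c/F}$. Reflection at the contacts merely changes $K$, and disorder
of amplitude $1/2K$ inside the lane at most doubles it.

Take for instance the Chern insulator \cite{QWZ} with Bloch Hamiltonian
\begin{equation}
\sigma_x\sin k_x+\sigma_y\sin k_y+\sigma_z(2-m_0-\cos k_x-\cos k_y),\qquad
0<m_0<1 .
\end{equation}
Its squared energy is $m_0^2+2(1-m_0)(p_x+p_y)+2p_xp_y$, with
$p_{x,y}=1-\cos k_{x,y}$, so the gap is $2m_0$. Each edge has one branch,
$\pm\sin k_x$ for $\cos k_x>1-m_0$. Thus (i) and (ii) hold with $j=1$, after
reflecting $y$ if necessary. At $k_*=\pi$ we have $\Delta_*=2-m_0$.
Quantization therefore persists for all $V<2-m_0-\delta$, and this is an
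arbitrarily large multiple of the gap when $m_0$ is small.

With end contacts, some limit of the order of the bandwidth is unavoidable. If
$0<E<V-\|H_0\|-2\delta$, the columns $x\ge1$ in which $\phi>E+\|H_0\|+\delta$
form a barrier across the whole device, of length at least $\delta/F-1$.
Equation (\ref{decay}) holds there with $\kappa=\delta$. Evaluating
Eq.~(\ref{amplitudes}) on a cut through the middle of the barrier shows that
$\cT$ is exponentially small at those energies, apart from the resonances set
aside above. In the clean model just given, $\|H_0\|\le4-m_0$.

Our second kind of contact removes this limit, and needs neither dispersive
bands nor a clean lane. We keep the end contacts, allow any $\phi$ of the kind
described at the start, and attach two more wires to every orbital in the
interior of the lane. Their bands follow the local potential, as in a
$p$-type and an $n$-type layer. The source wire has the band
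$[\phi-5\delta-4V,\,\phi-5\delta]$, and the drain wire has the band
$[\phi+5\delta,\,\phi+5\delta+4V]$. Each is a uniform chain with hopping $V$,
coupled to its orbital with amplitude $(\delta V/2)^{1/2}$. Its self-energy
has modulus at most $\delta/2$ and is real outside its band, so (iii) holds.
Inside the band it contributes $\delta(1-\zeta^2)^{1/2}$ to $\Gamma$, where
$2V\zeta$ is the distance of $E$ from the band center. In the bias window we
thus have $\Gamma\ge\gamma'=\min[\gamma,\delta(\delta/2V)^{1/2}]$ on the end
columns of the lane and at every lane site with $|E-\phi|\ge6\delta$.

Split a vector in the lane as $\chi=\chi_1+\chi_2$, where $\chi_1$ is the part
on the sites just named. Equation (\ref{cont}) gives
$\gamma'\|\chi_1\|^2\le2\|\chi\|\,\|D\chi\|$, and (i) gives
\begin{equation}
(\Delta-7\delta)\|\chi_2\|\le\|D\chi_2\|\le\|D\chi\|+\|D\|\,\|\chi_1\| .
\end{equation}
Hence (iv) holds with $K=C(1+V)^2/\gamma'$, independently of $F$. For
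$w\ge K/F$ we then have $\lambda=1/F$, {\em at any voltage}. This applies to
every material obeying (i) and (ii), including the Landau bands of a lattice
in a magnetic field \cite{Harper}, and to long Hall bars with a transverse
field.

Heinonen and Johnson observed that the LB occupancies also maximize the
entropy, if one fixes the number of electrons injected by each terminal rather
than the current \cite{HJ}. Equation (\ref{result}) shows that these ordinary
occupancies can give quantization at large voltages. Such quantization is
therefore not in itself evidence against the reservoir picture. What has to be
abandoned is the identification of $\cT$ with the number of subbands that the
source can fill.

Our treatment has limits which should be kept in mind. The electrons are
independent and the potential is prescribed rather than self-consistent,
whereas Refs.~\cite{BDFL,Wesle} include interactions. We assume a spectral
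gap; for a mobility gap, the Kubo formula has been derived at small voltage in
Ref.~\cite{DEF}. The constants have not been optimized. Finally, with end
contacts alone the lane must be dispersive and nearly clean. The conventional
contacts of a GaAs Hall bar fit neither of our examples, and we expect
inelastic relaxation to be needed there in place of the lane.

\begin{thebibliography}{99}
\bibitem{orbitals} The theorem is stated for one orbital per site. Our $m$
orbitals can be relabeled as $m$ consecutive rows. Equation (\ref{EG}) fixes
our sign convention for $j$.
\end{thebibliography}

\end{document}
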